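\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\ins}[1]{\texttt{#1}}
\newcommand{\Lib}{\mathit{Lib}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\NP}{\textsf{NP}}

\title{Linearizability is hard for a single bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Hamza showed that verifying linearizability of a finite-state library is
\EXPSPACE-complete when the specification is a nondeterministic automaton given
in the input. We show that it remains so for one fixed, deterministic, two-state
specification: the Boolean read/write register. For this specification the
problem becomes 2\EXPSPACE-complete when the number of threads is written in
binary, and undecidable when it is unbounded. We also classify all one-bit
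objects that can be read. Each of them is either as hard as the register, or is
in \PSPACE{} for boundedly many threads and decidable for unboundedly many.
\end{abstract}

\section{Introduction}

A concurrent library is linearizable~\cite{HW90} if each operation appears to
take effect at one instant between its call and its return, in an order that a
sequential specification allows. We ask how hard this is to verify when the
specification is fixed and as small as possible.

For finite-state libraries, regular specifications and a bounded number of
threads, Alur, McMillan and Peled~\cite{AMP00} gave an \EXPSPACE{} algorithm, and
Hamza~\cite{Hamza} proved a matching lower bound. Without a bound on the number
of threads, Bouajjani, Emmi, Enea and Hamza~\cite{BEEH13} proved undecidability.
In both lower bounds the specification is part of the input and encodes the
simulated machine. Hamza's preprint closes with two questions: whether hardness
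persists for deterministic specifications, and whether the usual data types
escape it.

The results on fixed specifications have suggested that they do escape it.
For queues, stacks, registers and mutexes, linearizability of
\emph{data-independent} implementations reduces to state
reachability~\cite{BEEH15}. It is then in \PSPACE{} for a bounded number of
threads, and decidable for an unbounded number. Checking a single trace of a
register is \NP-complete when the set of values is unrestricted~\cite{GK97}. It
is fixed-parameter tractable in the number of threads for many
types~\cite{GK97,LM26}, and polynomial for sets whose updates report
success~\cite{AGJKM25}.

We prove that the Boolean read/write register already has the full complexity of
the general problem. More generally, we divide the one-bit objects with a read
operation into \emph{tame} and \emph{wild} ones by an explicit criterion
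(Section~\ref{sec:bits}), and obtain the following bounds for $k$ threads.

\begin{center}\small
\begin{tabular}{l|c|c|c|c}
 & one trace & $k$ in unary & $k$ in binary & unbounded\\\hline
tame & in \textsf{P} & in \PSPACE & in \PSPACE & decidable\\
wild & \NP-complete & \EXPSPACE-complete & 2\EXPSPACE-complete & undecidable
\end{tabular}
\end{center}

The register is wild, so data independence cannot be dropped from the register
result of~\cite{BEEH15}, even with two values. Two states are the minimum: against
a one-state automaton, a violation is just the return of a forbidden method.
The bound for unary $k$ holds in exactly the model of~\cite{Hamza}, with a single
shared variable that is only read and written. The last two lower bounds use
compare-and-set in the implementation.

The main idea is that two nested pending writes store one bit, namely which of
the two has already been linearized. Writes of $0$ and writes of $1$ thereby
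provide two stacks, and reads let us compute on their tops. Pending operations
were used as storage in~\cite{BEEH13,Hamza}, where a large specification did the
computing. Our simulation of Turing machines detects errors in encoded
computations, as in~\cite{MS72,Hamza}, and our circuits use the classical
exclusive-or crossover~\cite{McColl81}.

Our contributions are thus:
\begin{itemize}
\item a reduction from a simple two-stack language, \emph{wire programs}, to the
linearizability of one bit;
\item tight lower bounds for every wild type, which answer the first question of
\cite{Hamza} positively and the second negatively for registers;
\item algorithms for all the remaining one-bit types with reads.
\end{itemize}

Section~\ref{sec:def} gives the definitions. Section~\ref{sec:red} turns wire
programs into traces and libraries. Section~\ref{sec:hard} simulates Turing
machines by wire programs and concludes for wild types (Theorem~\ref{thm:wild}).
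Section~\ref{sec:tame} treats tame types (Theorem~\ref{thm:tame}).

\section{Definitions}\label{sec:def}

\subsection{Libraries}

We use the model of~\cite{Hamza} with one additional instruction. Threads share a
single variable, which has a finite domain and a given initial value. A
\emph{method} is a finite automaton with an initial and a final state. Its
transitions are labelled $\nm{read}(d)$, $\nm{write}(d)$ or $\nm{cas}(d,d')$. The
first is enabled when the variable holds $d$. The second sets it to $d$. The
third is enabled when it holds $d$, and atomically sets it to $d'$.

A \emph{library} $\Lib$ has one method for each name in an alphabet $\Sigma$. It
is a \emph{read/write library} if it does not use $\nm{cas}$. In the system
$\Lib^k$, each of $k$ threads repeatedly calls an arbitrary method, runs it, and
returns from its final state. The \emph{trace} of an execution is its sequence of
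calls and returns, each return being paired with its call. An \emph{operation} is
a call together with its return, if there is one. It is \emph{completed} if there
is one and \emph{open} otherwise. The \emph{width} of a trace is the largest
number of operations pending at the same time.

\subsection{Linearizability}

Let $S\subseteq\Sigma^*$ be a specification. A \emph{linearization} of a trace
assigns distinct points in time to all completed operations and to some of the
open ones. Each point must come after the call and before the return, if any, and
the names, read in the order of the points, must form a word of $S$. A trace is
\emph{linearizable} if it has a linearization. This is equivalent to the usual
definition by completions and total orders.

\begin{problem}[Linearizability for a fixed $S$]
Input: a library $\Lib$ and an integer $k\geq1$.

Question: is every trace of $\Lib^k$ linearizable?
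\end{problem}

The integer $k$ is written either in unary or in binary. In the \emph{unbounded}
version, the input is $\Lib$ and the question concerns all $k$. In the
\emph{one-trace} version, the input is a single trace.

\subsection{Bit types}\label{sec:bits}

A deterministic operation on a bit is a nonempty partial map from $\{0,1\}$ to
itself. The identity can be linearized anywhere, so we ignore it. There are seven
others:
\[
\begin{array}{c|ccccccc}
 &\nm R_0&\nm R_1&\nm W_0&\nm W_1&\nm U&\nm D&\nm F\\\hline
\text{image of }0&0&-&0&1&1&-&1\\
\text{image of }1&-&1&0&1&-&0&0
\end{array}
\]
We call $\nm R_0,\nm R_1$ \emph{reads} and the other five \emph{mutators}. For
example, $\nm U$ is a successful test-and-set and $\nm F$ is a flip. A \emph{bit
type} is a set $\Sigma$ of these names that contains both reads, together with an
initial value. Its specification consists of the words whose maps can be applied
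in succession to the initial value. It is recognized by a partial deterministic
automaton with two states.

The \emph{Boolean register} is $\{\nm R_0,\nm R_1,\nm W_0,\nm W_1\}$. Merging its
two reads into one method with a return value does not affect our results,
because open reads never need to be linearized.

\begin{definition}
A bit type is \emph{tame} if its mutators are all contained in one of
$\{\nm U,\nm D\}$, $\{\nm F\}$, $\{\nm U,\nm W_1\}$, $\{\nm D,\nm W_0\}$.
Otherwise it is \emph{wild}.
\end{definition}

Only three of the ten pairs of mutators are tame, and they form no triangle. So
a wild type contains one of the other seven pairs. After possibly exchanging $0$
and $1$, it contains a pair
\begin{equation}\label{eq:pairs}
(\up,\dn)\in\{(\nm W_1,\nm W_0),\ (\nm U,\nm W_0),\ (\nm F,\nm W_0),\ (\nm U,\nm F)\}.
\end{equation}
The exchange may alter the initial value, so we will allow both initial values.

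Two facts about bit types are immediate from the definitions.
\begin{description}
\item[(F1)] Linearizability is preserved by taking a prefix, moving calls
earlier, moving returns later, deleting returns, and adding open calls.
\item[(F2)] Linearizability is preserved by deleting read operations.
\end{description}

\subsection{Wire programs}

A wire program acts on a word of bits with a head, written $u\mid v$. We regard
$u$ and $v$ as a \emph{left stack} and a \emph{right stack}, with their tops at
the head. There are seven instructions, where $a,b\in\{0,1\}$:
\[
\begin{array}{ll@{\qquad}ll}
\ins{right}:& u\mid av\to ua\mid v & \ins{left}:& ua\mid v\to u\mid av\\
\ins{drop}:& u\mid av\to u\mid v & \ins{zero}:& u\mid 0v\to u\mid v\\
\ins{fork}:& u\mid av\to u\mid aav & \ins{and}:& u\mid abv\to u\mid(a\wedge b)v\\
\ins{guess}:&\multicolumn{3}{l}{u\mid v\to u\mid 01v\ \text{ or }\ u\mid 10v.}
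\end{array}
\]
The heights of the stacks depend only on the instructions executed. A
\emph{program} is a sequence of instructions that, starting from empty stacks,
never asks for a missing bit. It is \emph{closed} if it ends with empty stacks.
It is \emph{satisfiable} if the guesses can be made so that every \ins{zero}
finds a $0$.

Each instruction pops its inputs and pushes its outputs. A \emph{wire} is an
output of an instruction; in a closed program it is the input of exactly one
later instruction. An assignment of bits to wires is a \emph{relaxed run} if
every \ins{zero} has input $0$, and the outputs of every instruction are
pointwise at least some legal outputs for its inputs. All instructions are
monotone. By induction, a relaxed run therefore has a true run pointwise below
it, so \emph{a program with a relaxed run is satisfiable}.

\section{Reduction from wire programs to Linearizability}\label{sec:red}

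In this section and the next, we fix a wild type and a pair $(\up,\dn)$ as
in~\eqref{eq:pairs}. The operations named $\up$ or $\dn$ that we introduce will
be called \emph{tokens}, and those named $\nm R_1$ \emph{demands}.

\subsection{The trace of a program}

Let $P$ be a closed program. Each instruction is replaced by a \emph{gadget},
which is a short sequence of \emph{sites}, and the gadgets are concatenated. Each
token and each demand has a \emph{span}, which is an interval of sites.

The trace $h_P$ starts with the call and the return of an operation $\nm{init}$.
Its name is $\nm R_0$ if the initial value is $0$, and $\dn$ otherwise. Then, for
each site in turn, $h_P$ contains:
\begin{enumerate}
\item the calls of the operations whose span starts at this site;
\item the returns of the operations whose span ends at this site;
\item the call and the return of an operation $\nm R_0$, called a \emph{separator}.
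\end{enumerate}

A gadget has a \emph{port} for each input and each output. A port is an interval
of sites divided into a nonempty \emph{early} part and a nonempty \emph{late}
part. For example, $(3,4\mid5)$ has early sites $3,4$ and late site $5$. The
ports of a stack are disjoint and occur in the order of the pops and pushes.

Every wire has two tokens. They are named $\up$ if the wire is on the right stack
and $\dn$ if it is on the left stack.
\begin{itemize}
\item The \emph{outer} token spans from the first site of the port that outputs
the wire to the last site of the port that inputs it.
\item The \emph{inner} token spans from the first late site of the former port to
the last early site of the latter.
\end{itemize}
On each stack, the spans of the outer tokens are nested or disjoint.

The remaining tokens are \emph{local} to a gadget. The sites of each gadget are
partitioned into \emph{blocks}, and each block is the span of a demand. Some
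gadgets have extra demands. Table~\ref{tab:one} gives the gadgets for
$\dn=\nm W_0$. For $\dn=\nm F$ we keep its first five rows and replace the last
two by Table~\ref{tab:two}.

\begin{table}[t]\centering\small
\begin{tabular}{l|l|l|l|l}
 & right ports & left port & local $\dn$ tokens & extra demands\\\hline
\ins{right}& in $(1|2)$ & out $(1|2)$ & &\\
\ins{left}& out $(1|2)$ & in $(1|2)$ & &\\
\ins{drop}& in $(1|2)$ & & $[1,2]$ &\\
\ins{zero}& in $(1|2)$ & & $[1,2]$ & $[2,2]$\\
\ins{fork}& in $(1|2)$, out $(3|4)$, out $(5|6)$ & & $[1,2],[3,4],[5,6]$ & $[2,3],[4,5]$\\\hline
\ins{guess}& out $(1|2)$, out $(3|4)$ & & $[1,1],[2,4],[3,3]$ &\\
\ins{and}& in $(1|2)$, in $(3,4|5)$, out $(6|7)$ & & $[1,3],[2,2],[4,7],$ &\\
 & & & $[5,5],[6,6]$ &
\end{tabular}
\caption{Gadgets. The blocks are the right ports, and there are no local $\up$ tokens.}
\label{tab:one}
\end{table}

\begin{table}[t]\centering\small
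\begin{tabular}{l|l|l}
 & \ins{guess} & \ins{and}\\\hline
blocks & $\{1\},\{2\},\{3,4\},\{5,6\}$ & $\{1,2\},\{3,4\},\{5\},\{6,7\},\{8,9\}$\\
right ports & out $(1|2)$, out $(5|6)$ & in $(1|2)$, in $(5,6|7)$, out $(8|9)$\\
local $\up$ token & $[3,4]$ & $[3,4]$\\
local $\dn$ tokens & $[1,1],[2,2],[1,4],[2,3],[5,6]$ & $[1,2],[3,7],[4,6],[5,5],[6,7],[8,9]$\\
extra demands & $[4,5]$ & $[2,3],[7,8]$
\end{tabular}
\caption{The two gadgets that change when $(\up,\dn)=(\nm U,\nm F)$.}
\label{tab:two}
\end{table}

\subsection{Correctness}

In a linearization, a \emph{pulse} is a step that changes the value from $0$ to
$1$, together with the next step that changes it back. We call a linearization
\emph{quiet} if the value is $0$ at every call and return, from the return of
$\nm{init}$ onwards.

\begin{lemma}\label{lem:complete}
If $P$ is closed and satisfiable, then $h_P$ has a quiet linearization.
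\end{lemma}

\begin{proof}
Fix a run of $P$. We place one pulse in each block, between the calls and the
returns of one of its sites. Each port will use one token of its wire, subject to
two rules:
\begin{itemize}
\item an output port uses it early if the wire is $1$, and late if the wire is $0$;
\item an input port uses it late only if the wire is $0$.
\end{itemize}
The two tokens of a wire suffice for this. A wire of value $1$ uses its outer
token at the output port and its inner token at the input port. A wire of value
$0$ does the opposite.

In the first five gadgets, put the pulses at the odd sites if the input is $1$,
and at the even sites if it is $0$. Each pulse uses the $\up$ token of its right
port, followed by the $\dn$ token of its left port or the local token spanning its
block.

For the other two gadgets, we list the pulses as \emph{site}:\emph{tokens}. Here
$\up$ is the token of the port containing the site, or the local $\up$ token, and
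intervals denote local $\dn$ tokens. The cases are the outputs of \ins{guess} and
the inputs of \ins{and}, in the order of the ports. For $\dn=\nm W_0$:
\[
\begin{array}{l@{\quad}l}
\ins{guess}\ (1,0)& 1{:}\up[1,1]\quad 4{:}\up[2,4]\\
\ins{guess}\ (0,1)& 2{:}\up[2,4]\quad 3{:}\up[3,3]\\
\ins{and}\ (1,1)& 1{:}\up[1,3]\quad 4{:}\up[4,7]\quad 6{:}\up[6,6]\\
\ins{and}\ (1,0)& 1{:}\up[1,3]\quad 5{:}\up[5,5]\quad 7{:}\up[4,7]\\
\ins{and}\ (0,b)& 2{:}\up[2,2]\quad 3{:}\up[1,3]\quad 7{:}\up[4,7].
\end{array}
\]
For $\dn=\nm F$, where two $\dn$ tokens can also form a pulse:
\[
\begin{array}{l@{\quad}l}
\ins{guess}\ (1,0)& 1{:}\up[1,1]\quad 2{:}[2,2][2,3]\quad 4{:}\up[1,4]\quad 6{:}\up[5,6]\\
\ins{guess}\ (0,1)& 1{:}[1,1][1,4]\quad 2{:}\up[2,2]\quad 3{:}\up[2,3]\quad 5{:}\up[5,6]\\
\ins{and}\ (1,1)& 1{:}\up[1,2]\quad 3{:}\up[3,7]\quad 5{:}\up[5,5]\quad 6{:}[4,6][6,7]\quad 8{:}\up[8,9]\\
\ins{and}\ (1,0)& 1{:}\up[1,2]\quad 3{:}\up[3,7]\quad 5{:}[5,5][4,6]\quad 7{:}\up[6,7]\quad 9{:}\up[8,9]\\
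\ins{and}\ (0,b)& 2{:}\up[1,2]\quad 4{:}\up[4,6]\quad 5{:}\up[5,5]\quad 7{:}[3,7][6,7]\quad 9{:}\up[8,9].
\end{array}
\]
In every case the two rules hold and the span of each demand contains a pulse. We
linearize the demand inside that pulse. The only unused tokens are named
$\nm W_0$. These tokens, the separators and $\nm{init}$ are linearized
immediately after their calls. \qed
\end{proof}

\begin{lemma}\label{lem:sound}
If $P$ is closed and $h_P$ is linearizable, then $P$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a linearization. A step \emph{occurs at} a site if it lies between the point
of the site's separator and the point of the preceding separator (or of
$\nm{init}$). Each token occurs at a site of its span. The value is $0$ after
$\nm{init}$ and at every separator, so both steps of a pulse occur at the same
site. The span of every demand contains a pulse. In particular, every block does.

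The \emph{kind} of a stack is the kind, $\up$ or $\dn$, of the tokens of its
wires. We first show that wires cannot borrow tokens from each other.

\smallskip\noindent\emph{Claim.} Suppose that in each port of a stack we select a
step performed by a token of that stack's kind. Then the two steps selected for a
wire are performed by that wire's two tokens.

\smallskip\noindent
No local token of the stack's kind covers a port of that stack. Hence a token of
this kind that covers a site in a port of a wire $w$ belongs either to $w$ or to
a wire enclosing $w$. By induction from the outermost wires inwards, the tokens
of the enclosing wires are used in their own ports. This proves the claim.

\smallskip
We next establish the following property.
\begin{quote}
$(*)$ Each block contains exactly one pulse. Each port contains a selected step
performed by a token of its wire. Outside the gadgets \ins{left} and \ins{right},
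all the $\dn$ tokens that take part in pulses are local.
\end{quote}

Suppose that $\dn=\nm W_0$. Choose a pulse in each block. Its first step is
performed by an $\up$ token. The blocks are the right ports, so by the claim these
steps use all the $\up$ tokens. Thus there are no other pulses, and every pulse
ends with a $\dn$ token. Each left port is a block, so the claim also applies to
the left stack. It shows that all nonlocal $\dn$ tokens are used in left ports,
which gives $(*)$.

Suppose that $(\up,\dn)=(\nm U,\nm F)$. Every token now changes the value, so the
tokens are partitioned into pulses of the form $\nm{UF}$ or $\nm{FF}$. Charge to
each gadget its local tokens and one token for each port. This accounts for all
tokens, and each gadget is charged two tokens per block. Hence each block has
exactly one pulse.

Each gadget contains at least as many $\nm F$ steps as it is charged $\nm F$
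tokens. Indeed, local tokens occur in their own gadget, and the pulse of
\ins{left} or \ins{right} ends with $\nm F$. Summing over the gadgets, equality
holds in each of them. So the pulses of \ins{left} and \ins{right} are $\nm{UF}$,
and the $\nm F$ steps in the other gadgets are exactly their local tokens.

A block of one of these other gadgets that meets only one local $\nm F$ token has
pulse $\nm{UF}$. So does the block $\{3,4\}$ in Table~\ref{tab:two}, because of
the local $\nm U$. This leaves two blocks in each gadget of Table~\ref{tab:two}.
They form a port and share three $\nm F$ steps, so they contain exactly one
$\nm U$. Thus every port contains exactly one step of its stack's kind, and the
claim gives $(*)$.

\smallskip
Give a wire the value $1$ if the selected step in its output port is early, and
$0$ otherwise. If the value is $1$, this step uses the outer token. The selected
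step in the input port then uses the inner token, so it is early too. We check
that these values form a relaxed run.
\begin{itemize}
\item \ins{left}, \ins{right}: input $1$ puts the pulse at site 1, so the output
is $1$.
\item \ins{drop} imposes nothing. In \ins{zero}, the extra demand puts the pulse
at site 2, so the input is $0$.
\item \ins{fork}: input $1$ puts the first pulse at site 1. The extra demands then
put the other two at sites 3 and 5, so both outputs are $1$.
\item \ins{guess}, $\dn=\nm W_0$: two outputs $0$ would require pulses at sites 2
and 4, both using $[2,4]$.
\item \ins{and}, $\dn=\nm W_0$: let both inputs be $1$. The first pulse is at
site 1 and uses $[1,3]$. The second is early and cannot be at site 3, so it is at
site 4 and uses $[4,7]$. The third cannot be at site 7, so the output is $1$.
\item \ins{guess}, $\dn=\nm F$: let the first output be $0$. Then the pulse at
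site 1 is $\nm{FF}$ and uses $[1,1]$ and $[1,4]$. The pulse of $\{3,4\}$ must use
$[2,3]$, so it is at site 3. The demand $[4,5]$ makes the second output $1$.
\item \ins{and}, $\dn=\nm F$: let both inputs be $1$. There is a pulse at site 1.
By the demand $[2,3]$ there is one at site 3, and it uses $[3,7]$. The $\nm U$ of
the second port is early, so a pulse at site 7 would be $\nm{FF}$ and would also
need $[3,7]$. Hence there is none, and the demand $[7,8]$ makes the output $1$.
\end{itemize}
Therefore $P$ is satisfiable. \qed
\end{proof}

\subsection{From traces to libraries}

A finite-state library cannot make unboundedly many similar operations return in
nested order. We show that it does not need to.

Divide the operations of $h_P$ into a fixed finite set of \emph{classes}. There
is one class for $\nm{init}$, one for separators, one for the wire tokens of each
stack, and one for each local token and each demand in the tables. Operations of
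the same class have the same name. Write $+c$ for a call of class $c$ and $-c$
for a return.

The resulting word is the \emph{script} of $P$. It consists of
${+\nm{init}}\,{-\nm{init}}$ followed by a fixed word for each instruction, so it
is also defined for programs that are not closed. A \emph{trace of} a word over
the letters $\pm c$ is obtained by pairing each $-c$ with a distinct earlier
$+c$. The trace $h_P$ pairs each return with the latest unpaired call of its
class.

\begin{lemma}\label{lem:uncross}
If $P$ is satisfiable, then every trace of every prefix of its script has a quiet
linearization.
\end{lemma}

\begin{proof}
Extend $P$ to a closed satisfiable program by instructions \ins{left} and
\ins{drop}, and extend the pairing to the whole script. A quiet linearization
restricts to any prefix, so it suffices to treat this full trace.

Suppose that two operations $[c_1,r_1]$ and $[c_2,r_2]$ of the same class cross,
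that is, $c_1<c_2<r_1<r_2$. Re-pair them as $[c_1,r_2]$ and $[c_2,r_1]$. Given
points for the two new operations, the earlier point lies in $(c_1,r_1)$ and the
later one in $(c_2,r_2)$. So a quiet linearization of the new trace gives one of
the old trace. Re-pairing increases the sum of the squared lengths of the
operations. Repeating it thus leads to the unique pairing without such crossings,
which is $h_P$. We conclude by Lemma~\ref{lem:complete}. \qed
\end{proof}

Quietness lets us add reads.
\begin{description}
\item[(F3)] A trace with a quiet linearization still has one after we insert
$\nm R_0$ operations that are open or return after $\nm{init}$ does.
\end{description}
Indeed, place each new event immediately after the preceding old event, and
linearize each new completed read just before its return.

A \emph{driver} is a nondeterministic finite automaton over letters $\pm c$,
possibly with additional classes, whose runs all start with the same two
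transitions $+\nm{init}$ and $-\nm{init}$. Its traces are the traces of the words
labelling its runs from the initial state. It is \emph{safe} if they all have
quiet linearizations.

\begin{lemma}\label{lem:lib}
From a driver $A$ one can compute in polynomial time a library $\Lib$ such that,
for every $k$:
\begin{enumerate}
\item if $A$ is safe, then every trace of $\Lib^k$ is linearizable;
\item if $A$ has a non-linearizable trace of width at most $k$, then $\Lib^k$ has
a non-linearizable trace.
\end{enumerate}
Given also $k$ in unary, one can compute in polynomial time a read/write library
with these two properties for that $k$.
\end{lemma}

\begin{proof}
For the first library, the shared variable holds the state of $A$. The method
named $a$ has a waiting state for each class $c$ with name $a$. It enters this
state by a $\nm{cas}$ that performs a transition $+c$. It leaves for its final
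state by a $\nm{cas}$ that performs a transition $-c$. In any execution these
entry and exit steps form a trace of $A$, so (F1) gives property~1. Every trace
of $A$ of width at most $k$ can be executed as it stands, which gives property~2.

For the read/write library we obtain mutual exclusion by keeping the threads
occupied, an idea taken from~\cite{Hamza}. Add a class $\nm{pad}$ with name
$\nm R_0$. A transition $\tau$ labelled $+c$ \emph{replaces} $\nm{pad}$ by $c$,
and one labelled $-c$ replaces $c$ by $\nm{pad}$. The values of the variable are
$s_0,\dots,s_{k-1}$, with $s_0$ initial, and the triples $(\tau,i,\nm{out})$ and
$(\tau,i,\nm{in})$ for $1\le i\le k$. Put $s_k=(\tau_1,1,\nm{out})$, where
$\tau_1$ is the initial $-\nm{init}$ transition.

The method named $a$ has a waiting state $(i,c)$, ``in slot $i$ with class $c$'',
for each class $c$ with name $a$. It has the following behaviours, each made of
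one read and one write.
\begin{itemize}
\item A new operation may read $s_{i-1}$, write $s_i$, and wait in slot $i$. Its
class must be $\nm{init}$ if $i=1$, and $\nm{pad}$ otherwise.
\item If $\tau$ replaces $c$ by $c'$, an operation waiting in $(i,c)$ may read
$(\tau,i,\nm{out})$, write $(\tau,i,\nm{in})$, and reach its final state.
\item For the same $\tau$, a new operation may read $(\tau,i,\nm{in})$, write
$(\tau',j,\nm{out})$, and wait in $(i,c')$. Here $j$ is any slot and $\tau'$ is
any transition that can follow $\tau$.
\end{itemize}

No operation can return before $s_k$ is first written. By then $s_1,\dots,s_k$
have been written by $k$ distinct operations. So at that moment all $k$ threads
are waiting, one in each slot. From then on, only the operation in slot $i$ can
react to $(\tau,i,\nm{out})$, and only the thread it frees can react to
$(\tau,i,\nm{in})$.

Regard the first write of an operation as its entry and the second as its exit.
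The entries and exits then form a trace of $A$ with $\nm{pad}$ operations
inserted, none of which exits before $\nm{init}$. Property~1 follows from (F3)
and (F1). Conversely, a trace of $A$ of width at most $k$ can be executed by
choosing the slots appropriately, with $\nm{pad}$ operations inserted. Property~2
follows from (F2). \qed
\end{proof}

\section{Wire programs simulate Turing machines}\label{sec:hard}

We first show that wire programs can evaluate circuits. The \emph{code} of a bit
$x$ is the pair of wires $x\bar x$, and words are coded letter by letter.

\begin{lemma}\label{lem:circuit}
From a Boolean circuit $C(\mathbf x,\mathbf y)$ one can compute in polynomial
time a sequence of instructions with the following effect. Started with the code
of $\mathbf x$ immediately to the right of the head, its successful runs replace
this code by the code of $\mathbf y$, for exactly those $\mathbf y$ with
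$C(\mathbf x,\mathbf y)=1$. It touches no other wire and restores the position of
the head.
\end{lemma}

\begin{proof}
By moving the head, we can apply an instruction anywhere in the part of the word
we work on. To \emph{exclude} two adjacent wires, apply \ins{and} and then
\ins{zero}. This deletes them and fails exactly when both are $1$. By forking
them first, we can make the same test and keep them.

A coded bit can be guessed, discarded, or required to be true, directly by
\ins{guess}, \ins{drop} and \ins{zero}. To \emph{copy} $x\bar x$, guess in the
middle to obtain $x\,\bar z\,z\,\bar x$. Then test that neither $x\bar z$ nor
$z\bar x$ is $11$. This forces $z=x$ and leaves $x\bar xx\bar x$. Dropping the two
outer wires gives \emph{negation}. By copying and dropping, we can also create
any prescribed word over $\{z,\bar z\}$ for a freshly guessed $z$.

For \emph{conjunction}, start from $x\bar xy\bar y$ and negate the first bit to
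get $\bar xxy\bar y$. Apply \ins{and} in the middle, and insert five wires for a
fresh $z$:
\[
\bar x\ \ (x\wedge y)\ \ \bar z\ z\ z\ \bar z\ z\ \ \bar y.
\]
Exclude the pair $(x\wedge y),\bar z$, then the pair $\bar x,z$, then the pair
$z,\bar y$. This succeeds exactly when $z=x\wedge y$, and it leaves $z\bar z$.

We can now work on coded bits, with copying and NAND of neighbours. Let
$n=\mathrm{NAND}(x,y)$. The sequence $x,y\to x,n,y\to x,n,n,y$, followed by three
NANDs, computes $s=x\oplus y$. The sequence
$x,y\to x,s,y\to x,s,s,y\to y,x$ then exchanges two neighbours. With copies and
exchanges we can evaluate any circuit. It remains to guess $\mathbf y$, evaluate
$C$ on copies, require the result to be true, and discard everything except
$\mathbf y$. \qed
\end{proof}

Fix a deterministic Turing machine $M$ with one tape, infinite to the right,
whose initial state $q_0$ is not accepting. The next lemma yields all three lower
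bounds on libraries at once.

\begin{lemma}\label{lem:driver}
There is a constant $c$, and a driver $A_t$ computable in polynomial time from a
nonempty input $t$ of $M$, such that:
\begin{enumerate}
\item if $M$ does not accept $t$, then $A_t$ is safe;
\item if $M$ accepts $t$ within $2^m-1$ cells, including those of the input, then
$A_t$ has a non-linearizable trace of width at most $cm$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Encoding computations.}
Let $\Delta$ consist of the tape symbols, the pairs of a state and a tape symbol,
and a symbol $\#$. Let $\Delta_f$ be the set of pairs with an accepting state.
Let $f:\Delta^3\to\Delta$ give the next content of a cell from its present
content and that of its two neighbours. We stipulate that $\#$ never changes and
that a head moving onto $\#$ disappears. For $t=t_1\cdots t_n$, and with $\sqcup$
the blank, let
\[
E_t=\#\,(q_0,t_1)\,t_2\cdots t_n\,\sqcup^*\,\#\,\Delta^*\Delta_f .
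\]
A word $\gamma_0\cdots\gamma_L\in E_t$ is \emph{$N$-correct} if its second $\#$
is $\gamma_N$, and $\gamma_{i+N}=f(\gamma_{i-1},\gamma_i,\gamma_{i+1})$ for
$1\le i\le L-N$. Such a word lists successive configurations of $M$ on $N-1$
cells. Hence one exists only if $M$ accepts $t$, and one does exist if $M$
accepts $t$ within $N-1$ cells.

\smallskip\noindent\emph{A two-stack automaton.}
We use a nondeterministic automaton $V$ with configurations $u\,q\,v$. Here $q$
is a control state, and $u,v$ are words of \emph{cells} over a finite alphabet.
The input letter determines the shape of the transition, where $g,g'$ are cells:
\[
\begin{array}{lll}
\nm{new}: q\to q'g,\qquad & \rhd: qg\to g'q',\qquad & \lhd: gq\to q'g',\\
\nm{del}: qg\to q', & \gamma\in\Delta: q\to q'. &
\end{array}
\]
Initially there are no cells. A word is \emph{admissible} if it never asks for a
missing cell; this does not depend on the run. Let $K_t$ be the set of words
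\[
\nm{new}^m\ \gamma_0\sigma_0\ \gamma_1\sigma_1\cdots\gamma_L\sigma_L\ \nm{del}^r
\]
with $m\ge1$, $r\geq0$, $\gamma_0\cdots\gamma_L\in E_t$, and each \emph{sweep}
$\sigma_i$ in $\rhd^+\lhd^+$. It has an automaton with $O(n)$ states. Such a word
is \emph{faithful} if every sweep is $\rhd^m\lhd^m$ and $\gamma_0\cdots\gamma_L$
is $2^m$-correct.

We choose $V$, depending only on $M$, so that it accepts an admissible word of
$K_t$ exactly when the word is not faithful. It guesses one of two checks.
\begin{itemize}
\item It marks the rightmost cell, which is the first one created, and the
leftmost cell, which is moved by the first $\rhd$. It accepts if, in some sweep,
the last $\rhd$ does not move the rightmost cell or the last $\lhd$ does not move
the leftmost one. This happens exactly when some sweep differs from
$\rhd^m\lhd^m$.
\item It uses the cells as a binary counter, initially zero. It guesses an index
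$i$ and increments the counter once per sweep, starting with $\sigma_i$. If all
sweeps are $\rhd^m\lhd^m$, the first overflow identifies the letter
$\gamma_{i+2^m}$. For $i=0$, it accepts if the second $\#$ is not at position
$2^m$. For $i\geq1$, it remembers $\gamma_{i-1},\gamma_i,\gamma_{i+1}$ and accepts
if $\gamma_{i+2^m}$ exists and differs from their image under $f$.
\end{itemize}
We add a rejecting sink state, so that $V$ has a run on every admissible word.

\smallskip\noindent\emph{Wire programs for $V$.}
Encode states and cells by bit strings of a fixed length. Represent $u\,q\,v$ by
the codes of these strings, with the head just before $q$.
Lemma~\ref{lem:circuit} gives, for each letter $a$, a fixed sequence of
instructions $P_a$ that performs exactly the $a$-transitions. For $\rhd$ it ends
by moving the head over a cell, and for $\lhd$ it starts by doing so. The lemma
also gives $P_{\rm start}$, which creates the initial state, and $P_{\rm end}$,
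which deletes the state and succeeds exactly when it is accepting.

For an admissible word $w=a_1\cdots a_l$, put
$P(w)=P_{\rm start}P_{a_1}\cdots P_{a_l}$. This program is always satisfiable,
and $P(w)P_{\rm end}$ is satisfiable exactly when $V$ accepts $w$.

\smallskip\noindent\emph{The driver.}
The driver $A_t$ first emits the script of $P_{\rm start}$. It then simulates the
automaton for $K_t$, emitting for each letter $a$ the words of the instructions
of $P_a$. From a final state it may emit those of $P_{\rm end}$ and stop.

To enforce admissibility, we add two classes of \emph{guards}, $g_L$ and $g_R$,
both named $\nm R_0$. Before the word for $\rhd$ or $\nm{del}$, the driver emits
$-g_R$, and before the word for $\lhd$ it emits $-g_L$. After the word for
$\nm{new}$ or $\lhd$ it emits $+g_R$, and after the word for $\rhd$ it emits
$+g_L$. The pending guards thus count the cells on each side. A return needs an
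unpaired call, so no trace can start a letter that asks for a missing cell.

Suppose that $M$ does not accept $t$, so that no word is faithful. Take a trace
of $A_t$ and erase its guards. We get a trace of a prefix of the script of
$P(w)$ for an admissible $w$, or of $P(w)P_{\rm end}$ for an admissible
$w\in K_t$. In both cases the program is satisfiable. By Lemma~\ref{lem:uncross}
and (F3), the trace has a quiet linearization.

Suppose that $M$ accepts $t$ within $2^m-1$ cells. Take a faithful word $w$ with
this $m$ and with $r=m$. Then $P=P(w)P_{\rm end}$ is closed and unsatisfiable.
The trace $h_P$, with its guards inserted, is a trace of $A_t$. It is not
linearizable, by Lemma~\ref{lem:sound} and (F2). At any time there are $O(m)$
wires, each with two tokens, at most $m$ guards, and $O(1)$ other pending
operations. \qed
\end{proof}

\begin{theorem}\label{thm:wild}
For every wild bit type, and in particular for the Boolean register,
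Linearizability is:
\begin{enumerate}
\item \EXPSPACE-complete for $k$ in unary, even for read/write libraries;
\item 2\EXPSPACE-complete for $k$ in binary;
\item undecidable in the unbounded version;
\item \NP-complete in the one-trace version.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds in 1 and 2 follow from the subset construction underlying
\cite{AMP00}. Guess an execution step by step, and maintain the set of pairs
(value of the bit, set of threads whose pending operation has been linearized)
that arise from linearizations of the current trace. A violation occurs when this
set becomes empty. This takes nondeterministic space $2^{O(k)}$ times a
polynomial in the size of $\Lib$, and Savitch's theorem applies.

For the lower bounds, combine Lemmas~\ref{lem:driver} and~\ref{lem:lib} with
$k=cm$. For 1, let $M$ decide an \EXPSPACE-complete language in space $2^{p(n)}$,
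where $p(n)\geq n$ is a polynomial, and take $m=p(n)+1$. For 2, let $M$ decide a
2\EXPSPACE-complete language in space $2^{2^{p(n)}}$, and take $m=2^{p(n)}+1$.
Then $k$ has polynomially many binary digits. In both cases the library is
linearizable for $k$ threads exactly when $M$ does not accept $t$, and both
classes are closed under complement. For 3, let $M$ accept an undecidable
language.

In 4, membership in \NP{} is clear. Given a circuit, apply
Lemma~\ref{lem:circuit} with $\mathbf x$ empty and drop the output. The resulting
closed program $P$ is satisfiable exactly when the circuit is. By
Lemmas~\ref{lem:complete} and~\ref{lem:sound}, this holds exactly when $h_P$ is
linearizable. \qed
\end{proof}

The lower bounds pass to any specification that restricts to a wild type on some
of its methods, since the other methods can be made to block. Examples are
registers with two or more values, with or without compare-and-set, and sets
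whose insertions and removals return nothing.

\section{Tame types}\label{sec:tame}

The list of tame types is symmetric in $0$ and $1$, so we assume that the initial
value is $0$. The main cases are the sets of mutators $\{\nm U,\nm D\}$ and
$\{\nm F\}$. The first describes one element of a set whose updates report
success, and its one-trace problem is already known to be
polynomial~\cite{AGJKM25}. For libraries we need a description of violations that
can be followed with counters.

In both cases the mutators of any linearization form a prefix of one infinite
word $\mu_1\mu_2\cdots$, namely $(\nm{UD})^\omega$ or $\nm F^\omega$. After $y$
mutators the value is $y\bmod 2$. Let $N_b(y)$ be the number of occurrences of
$b$ in $\mu_1\cdots\mu_y$. For a mutator $a$, let $\varphi_a(y)$ be the least
$y'>y$ with $\mu_{y'}=a$. For $a=\nm R_v$, let it be the least $y'\ge y$ with
$y'\equiv v\pmod2$. These functions are nondecreasing.

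A \emph{chain} in a trace is a sequence of nonempty groups of completed
operations. The operations of a group have the same name, and they all return
before any operation of the next group is called. The \emph{weight} of a chain is
obtained from $0$ by applying $\varphi_a$ once for each operation, group by group,
where $a$ is the operation's name.

\begin{lemma}\label{lem:chain}
Let the mutators be $\{\nm U,\nm D\}$ or $\{\nm F\}$. A trace is not linearizable
if and only if, for some mutator $b$, some prefix has a chain of weight $y$ and
fewer than $N_b(y)$ calls of $b$.
\end{lemma}

\begin{proof}
By induction on the groups, any linearization places at least $y$ mutators before
the last return of a chain of weight $y$. Of these, at least $N_b(y)$ are named
$b$. This proves the ``if'' direction.

Conversely, suppose that the trace $e_1\cdots e_n$ has no such prefix. Let $x_j$
be the largest weight of a chain in $e_1\cdots e_j$, with $x_0=0$. The sequence
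$x_j$ is nondecreasing and increases only at returns. Just before $e_j$, create
places for the mutators numbered $x_{j-1}+1,\dots,x_j$. For each $b$, add dummy
places after $e_n$ so that there are as many $b$-places as $b$-operations. This
is possible because $N_b(x_n)$ is at most the number of calls of $b$.

We match each $b$-operation to a $b$-place in its interval, where the intervals
of open operations extend to infinity. By Hall's theorem, it suffices to check
that each interval from a call $e_i$ to a return $e_j$, or to infinity, contains
at least as many $b$-places as entire $b$-operations.

In the first case, append the $b$-operations contained in $e_i\cdots e_j$, if
any, as one group to a chain of weight $x_i$. This shows that their number is at
most $N_b(x_j)-N_b(x_i)$. In the second case, $N_b(x_i)=N_b(x_{i-1})$ is at most
the number of calls of $b$ before $e_i$, which is the required inequality. So the
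matching exists. Operations matched to dummy places are open, and we leave them
out.

Finally, consider a read $\nm R_v$ with call $e_i$ and return $e_j$. We have
$x_j\ge\varphi_{\nm R_v}(x_i)$. So the value is $v$ at some time between $e_i$ and
$e_j$, and we linearize the read there. \qed
\end{proof}

We use two known results on counter systems. First, if a one-counter automaton
with $s$ states has a run between two configurations with counter zero, then it
has one of length $O(s^2)$~\cite{CCHPW19}. Second, reachability is decidable for
vector addition systems with states in which one counter may be tested for
zero~\cite{Reinhardt08,Bonnet11}.

\begin{theorem}\label{thm:tame}
For every tame bit type, Linearizability is in \PSPACE{} for $k$ in unary or in
binary, decidable in the unbounded version, and in \textsf{P} in the one-trace
version.
\end{theorem}

\begin{proof}
Consider first the mutators $\{\nm U,\nm D\}$ or $\{\nm F\}$, which also covers
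their subsets. For one trace, the numbers $x_j$ above can be computed by dynamic
programming. Indeed, by monotonicity we may take the last group of an optimal
chain to consist of all operations with a given name contained in some factor
$e_i\cdots e_j$.

For a library, we count the threads in each local state and keep the shared
variable in the finite control. We guess $b$, and we guess a chain by marking
operations when they are called. A counter $z$ holds the number of pending marked
operations, and a new group may begin only when $z=0$. When a marked operation
returns, the weight $y$ is updated.

We store only the name of the current group, the parity of $y$, and a counter $d$
equal to the number of calls of $b$ minus $N_b(y)$. An update increases $N_b(y)$
by $0$ or $1$, and the name and the parity determine which. By
Lemma~\ref{lem:chain}, the library has a violation exactly when we can reach an
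update that would decrease $d$ while $d=0$.

With $k$ threads, every counter except $d$ is at most $k$. We therefore have a
one-counter automaton with exponentially many states, each of polynomial size,
even for $k$ in binary. A shortest run to a violation has at most exponential
length and can be guessed in polynomial space.

Without a bound, we have a vector addition system in which only $z$ is tested for
zero. At the offending update, we move to a final phase that empties every
counter except $d$. A violation then amounts to reaching the zero vector in this
phase, which is decidable.

Two cases remain. With mutators in $\{\nm D,\nm W_0\}$ the value stays $0$, and a
trace is a violation exactly when a $\nm D$ or an $\nm R_1$ returns. With mutators
in $\{\nm U,\nm W_1\}$, let $T=\{\nm U,\nm W_1,\nm R_1\}$. A trace is a violation
exactly when one of the following holds:
\begin{itemize}
\item two $\nm U$ operations are completed;
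\item an operation in $T$ returns before any $\nm U$ or $\nm W_1$ has been called;
\item an operation in $T$ returns before the call of a completed $\nm R_0$ or
$\nm U$.
\end{itemize}
Each condition clearly prevents linearization. Suppose that none holds. Linearize
the completed $\nm R_0$ operations at their calls. Just before the first return
of an operation in $T$, if there is one, switch the value to $1$. For this, use
the completed $\nm U$ if it exists, and otherwise any pending $\nm U$ or
$\nm W_1$. Linearize the other completed operations at their returns.

The conditions in these two cases can be checked on a trace in polynomial time.
They can be detected in a library with a finite control and one marked operation,
so the counter systems above apply, without $z$ and $d$. \qed
\end{proof}

\section{Conclusion}

The complexity of linearizability does not depend on having a large or
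nondeterministic specification. One bit with reads and writes gives
\EXPSPACE-completeness, 2\EXPSPACE-completeness or undecidability, according to
how the number of threads is given. Among one-bit types with both reads,
Theorems~\ref{thm:wild} and~\ref{thm:tame} determine exactly when this happens.

The instance is now carried by the library. Our methods are loop-free, but they
are nondeterministic, they may block, and their shared variable has a domain of
polynomial size, whereas three values suffice in~\cite{Hamza}. We have not
classified bit types that lack one of the reads, nor specifications with more
than two states. We leave open whether every fixed regular specification, for $k$
in unary, is either in \PSPACE{} or \EXPSPACE-complete.

\end{document}
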